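\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\link}{link}
\DeclareMathOperator{\car}{car}
\DeclareMathOperator{\FL}{FL}
\DeclareMathOperator{\LL}{LL}
\newcommand{\C}{\mathcal C}
\newcommand{\X}{\mathcal X}
\newcommand{\A}{\mathcal A}
\newcommand{\OO}{\mathcal O}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Pp}{\mathrm P}
\newcommand{\Lp}{\mathrm L}
\newcommand{\wh}{\widehat}
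\newcommand{\ol}{\overline}

\title{Separating products of subgroups in graph products of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berlai and Ferov proved that graph products preserve cyclic subgroup separability. We show that they preserve the separability of all products of $n$ finitely generated abelian (or nilpotent, or polycyclic) subgroups if and only if $n\le 2$. For every $n$, and for all subgroups containing no non-abelian free group, the only obstruction comes from direct products.

We also give a local--global property of exponential equations that is preserved by graph products, in any number of unknowns and in both the profinite and the pro-$p$ topology. Every product of maximal abelian subgroups of a right-angled Artin group is shown to be closed in the pro-$p$ topology. Finally, we answer a question of Berlai and Ferov on direct products in the negative.
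\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The finite quotients of a group $G$ cannot tell a subset from its closure in the profinite topology, and the subset is called \emph{separable} when the two coincide. Requiring this of the trivial subgroup, of all cyclic subgroups, or of all finitely generated subgroups defines the residually finite, the \emph{cyclic subgroup separable} (CSS) and the LERF groups. One can also require it of products of subgroups. For cyclic subgroups this is a local--global principle: it says that the \emph{exponential equation}
\begin{equation}\label{eq:exp}
g_1^{x_1}\cdots g_n^{x_n}=g
\end{equation}
has a solution in integers whenever it has one in each finite quotient of $G$.

Let $\X$ be a non-empty class of groups. We say that $G$ has \emph{property $\Pp_n(\X)$} if $H_1\cdots H_n$ is separable for all subgroups $H_1,\dots,H_n\le G$ that belong to $\X$. Our subject is the behaviour of these properties under \emph{graph products}. The graph product $\Gamma\mathcal G$ of a family $\mathcal G=\{G_v\}$, indexed by the vertices of a simplicial graph $\Gamma$, is obtained from the free product of the $G_v$ by making groups at adjacent vertices commute. Infinite cyclic vertex groups give the right-angled Artin groups (raags).

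\smallskip
Green \cite{green} showed that graph products preserve residual finiteness, and Berlai and Ferov \cite{bf} that they preserve CSS. Minasyan \cite{minasyan} proved that they also preserve the stronger property that all cyclic subgroups are virtual retracts. Polycyclic subgroups of raags are separable by Metaftsis and Raptis \cite{mr}, and Sokolov \cite{sokolov} settled the case of a subgroup of a free product that satisfies a law. As for products, Ribes and Zalesskii \cite{rz93} proved that all products of finitely generated subgroups of a free group are separable, and Coulbois \cite{coulbois} that this property passes to free products. Shepherd \cite{shepherd} proved that products of convex-cocompact subgroups of virtually special groups are separable. Some restriction on the subgroups is unavoidable, since the raag $F_2\times F_2$ is not LERF \cite{mihailova}.

Our first result contains the theorem of Berlai and Ferov as the case of one cyclic subgroup.

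\begin{thmx}\label{thm:A}
Let $\X$ be a class of virtually polycyclic groups that is closed under subgroups and quotients.
\begin{enumerate}
\item Each of $\Pp_1(\X)$ and $\Pp_2(\X)$ is preserved under forming graph products.
\item If $n\ge4$ and $\Z\in\X$, or if $n=3$ and $\Z^2\in\X$, then there are two finitely generated groups with $\Pp_n(\X)$ whose direct product does not have $\Pp_n(\X)$.
\end{enumerate}
In particular, if $\Z^2\in\X$, then graph products preserve $\Pp_n(\X)$ if and only if $n\le2$.
\end{thmx}

One case is left undecided: that of exactly three (virtually) cyclic subgroups, see Question~\ref{q:three}. In every case, direct products are the only possible source of failure.

\begin{thmx}\label{thm:B}
Let $n\ge1$ and let $\X$ be a subgroup-closed class of groups without non-abelian free subgroups. Assume that $\Gamma$ is finite, or that all groups in $\X$ are finitely generated. If every finite direct product of copies of vertex groups and of $\Z$ has $\Pp_n(\X)$, then $\Gamma\mathcal G$ has $\Pp_n(\X)$.
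\end{thmx}

We then turn to other topologies. Let $\C$ be a non-trivial class of finite groups closed under subgroups, quotients and extensions, and let $R$ be the pro-$\C$ completion of $\Z$. Equation \eqref{eq:exp} makes sense in the pro-$\C$ completion of $G$, with unknowns in $R$. By a \emph{linear system} we mean a finite set of linear equations and congruences with integer coefficients. We say that a residually $\C$ group has \emph{property $\Lp_n(\C)$} if every solution in $R^n$ of every equation \eqref{eq:exp} satisfies some linear system, all of whose solutions in $R^n$ solve \eqref{eq:exp}.

\begin{thmx}\label{thm:C}
For every $n$ and every $\C$, property $\Lp_n(\C)$ is preserved under forming graph products.
\end{thmx}

When $\C$ consists of all finite groups, $\Lp_1(\C)$ is exactly CSS, and $\Lp_n(\C)$ implies that products of $n$ cyclic subgroups are separable. So Theorem~\ref{thm:C} extends the theorem of Berlai and Ferov to every $n$. It is a pro-$\C$ counterpart of the theorem of Figelius, Lohrey and Zetzsche \cite{flz} that graph products preserve semilinearity of the sets of solutions of exponential equations in natural numbers.

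Recall from \cite{bf} that a subgroup $H$ is \emph{$p$-isolated} if $h^q\in H$ implies $h\in H$ for all primes $q\ne p$. A group is \emph{$p$-CSS} if its $p$-isolated cyclic subgroups are closed in the pro-$p$ topology. It is proved in \cite{bf} that graph products preserve $p$-CSS within the class $\mathfrak U_{ps}$ of torsion-free groups in which the roots of the non-trivial powers of any non-trivial element lie in a single cyclic subgroup. For $\C$ the class of finite $p$-groups, every $p$-CSS group in $\mathfrak U_{ps}$ has $\Lp_1(\C)$, and $\Lp_1(\C)$ implies $p$-CSS. Thus Theorem~\ref{thm:C} also extends the separability statement of that result, and it allows torsion and infinitely divisible elements. For raags we obtain the following.

\begin{corx}\label{cor:D}
Let $G$ be a finitely generated raag.
\begin{enumerate}
\item In any group that virtually embeds in $G$, every finite product of virtually abelian subgroups is separable.
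\item Every finite product of maximal abelian subgroups of $G$ is closed in the pro-$p$ topology, for every prime $p$.
\end{enumerate}
\end{corx}

Part (1) applies to all finitely generated Coxeter groups \cite{hw}. Its convex-cocompact case is contained in Shepherd's theorem, but the diagonal of $\Z^2$ already fails to be convex-cocompact.

It is natural to hope that the class of all $p$-CSS groups is closed under graph products. For direct products this is asked in \cite[Question 10.5]{bf}. The answer is no.

\begin{thmx}\label{thm:E}
For every prime $p$ there are two $2$-generated torsion-free $p$-CSS groups whose direct product is not $p$-CSS.
\end{thmx}

The positive results come from a normal form theorem in the completion of a graph product (Theorem~\ref{thm:nft}), which breaks an equation into independent equations over the vertex groups and over $\Z$. The idea of comparing axes inside a profinite tree is well established, see for instance \cite{rsz}. We work directly with the associated cocycle, so no theory of profinite trees is needed.

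\smallskip
Sections \ref{sec:proC} and \ref{sec:gp} collect background on completions and on graph products. Section~\ref{sec:cocycle} introduces the cocycle, Section~\ref{sec:axes} uses it to study closures of axes, and Section~\ref{sec:nft} proves the normal form theorem. Section~\ref{sec:profinite} contains the positive results in the profinite topology, and Section~\ref{sec:prop} deals with the pro-$\C$ and pro-$p$ topologies. The examples for Theorem~\ref{thm:A}(2) are built in Section~\ref{sec:examples}.

\section{Pro-$\C$ completions of groups}\label{sec:proC}
We refer to \cite{rz} for background. Let $\pi$ be the set of primes $p$ with $\Z/p\in\C$, so that $R=\prod_{p\in\pi}\Z_p$. A \emph{$\pi$-number} is a positive integer whose prime factors all lie in $\pi$. We write $\Z_{(\pi)}\subseteq R$ for the ring of rationals whose denominator has no prime factor in $\pi$.

A residually $\C$ group $G$ is regarded as a subgroup of its pro-$\C$ completion $\wh G$. The identity is $e$, and a bar denotes closure in $\wh G$. A subset $X\subseteq G$ is closed in the pro-$\C$ topology if and only if $\ol X\cap G=X$. By compactness, $\ol{H_1\cdots H_n}=\ol H_1\cdots\ol H_n$ and $\ol{\langle g\rangle}=g^R=\{g^\xi\mid\xi\in R\}$. Completion commutes with finite direct products, and the closure of a retract is its completion.

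\begin{lemma}\label{lem:linear}
A linear system with a solution in $R^n$ has a solution in $\Z_{(\pi)}^n$.
\end{lemma}
\begin{proof}
Congruences become equations after adding unknowns, and the Smith normal form reduces us to a single equation $dx=c$ with $d\neq0$. If it is solvable in $R$, then $c/d\in\Z_p$ for all $p\in\pi$.
\end{proof}

We shall often consider sets of the form
\begin{equation}\label{eq:multi}
c_0H_1c_1\cdots H_nc_n,\qquad c_i\in G,\ H_i\le G.
\end{equation}
Such a set is a translate of a product of conjugates of the $H_i$. Moreover, if $H_i'$ has finite index in $H_i$, then \eqref{eq:multi} is a finite union of sets of the same form with $H_i'$ in place of $H_i$.

\begin{lemma}\label{lem:basic}
Let $\X$ be closed under subgroups. A group has $\Pp_n(\X)$ if and only if all sets \eqref{eq:multi} with $H_i\in\X$ are separable. The property passes to subgroups and to finite index overgroups.
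\end{lemma}
\begin{proof}
Only the last claim needs comment. Let $N\unlhd G$ have finite index and $\Pp_n(\X)$. Then $H_1\cdots H_n$ is a finite union of translates of products of conjugates of the $H_i\cap N$. These products are separable in $N$, hence in $G$.
\end{proof}

\section{Graph products}\label{sec:gp}
In Sections \ref{sec:gp}--\ref{sec:nft}, $G=\Gamma\mathcal G$ is a graph product of non-trivial residually $\C$ groups over a finite graph with vertex set $V$. It is residually $\C$ by \cite[Theorem A]{bf16}.

For $X\subseteq V$, let $\link(X)$ be the set of vertices adjacent to every vertex of $X$. We call $X$ and $Y$ \emph{orthogonal} if $Y\subseteq\link(X)$. We call $X$ \emph{irreducible} if the complement of the full subgraph on $X$ is connected. The \emph{full subgroup} $G_X$ is the image of a retraction $\rho_X$ that kills the other vertex groups. Its closure $\wh G_X$ is the set of fixed points of the continuous extension of $\rho_X$. Since $\rho_X\rho_Y=\rho_{X\cap Y}$, we have
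\[\wh G_X\cap G=G_X,\qquad \wh G_X\cap\wh G_Y=\wh G_{X\cap Y}.\]

A \emph{word} is a sequence of \emph{syllables}, that is, of elements of vertex groups. It is \emph{reduced} if it is as short as possible among the words with the same product. By the Normal Form Theorem \cite[Theorem 3.9]{green}, a word is reduced exactly when it has no trivial syllable and no two $G_v$-syllables separated only by syllables from $\link(v)$. Two reduced words for the same element differ by \emph{shuffles}, which interchange consecutive syllables from adjacent vertices. The set of vertices occurring in a reduced word for $h$ is $\supp(h)$. The sets of vertices with which such a word can begin and end are $\FL(h)$ and $\LL(h)$. An element is \emph{cyclically reduced} if its reduced words are shortest in its conjugacy class. Its support is then contained in that of each of its conjugates \cite[Lemma 3.2 and Corollary 3.3]{bf}.

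\begin{lemma}\label{lem:two}
Let $h\in G\cap\wh G_X\wh G_Y$. If $\FL(h)\cap X=\emptyset$, then $h\in G_Y$. If $\LL(h)\cap Y=\emptyset$, then $h\in G_X$.
\end{lemma}
\begin{proof}
Write $h=ab$ with $a\in\wh G_X$ and $b\in\wh G_Y$. Then $\rho_X(h)^{-1}h=\rho_X(b)^{-1}b$ lies in $\wh G_Y\cap G=G_Y$. If $\FL(h)\cap X=\emptyset$, reduced words for $\rho_X(h)^{-1}$ and $h$ concatenate to a reduced word, so $\supp(h)\subseteq Y$. The second claim is symmetric.
\end{proof}

\subsection{Axial elements}
For $v\in V$, let $T_v$ be the Bass--Serre tree of the splitting
\[G=G_{V\setminus\{v\}}\ast_{G_{\link(v)}}\bigl(G_{\link(v)}\times G_v\bigr).\]
Its edges are the cosets $[x]=xG_{\link(v)}$. Let $(h_1,\dots,h_k)$ be a reduced word, with prefixes $p_i=h_1\cdots h_i$. List the edges $[p_{i-1}],[p_i]$ for each $i$ with $h_i\in G_v$. They are pairwise distinct by the Normal Form Theorem, and consecutive ones share a vertex, alternately of the two types. Hence they form a geodesic.

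We call $g$ \emph{axial} if it is cyclically reduced and its support is irreducible with at least two vertices. The powers of a reduced word for $g$ are then reduced \cite[Lemma 11.1]{bf}. So, for $v\in\supp(g)$, the element $g$ translates a line in $T_v$, its axis. Let $\Lambda_g$ be the set of edges of the axis, and let $\Delta_g\subseteq\Lambda_g$ be the set of edges listed for $g$ itself. It meets each $\langle g\rangle$-orbit in $\Lambda_g$ exactly once.

Fix a set $\A$ of representatives, up to conjugation and inversion, of the axial elements that are not proper powers.

\begin{definition}[{\bf Atoms and flats}]
An \emph{atom} is either a vertex group $G_v$, with support $\{v\}$, or a subgroup $\langle g\rangle$ with $g\in\A$, with support $\supp(g)$. A \emph{flat} is a direct product of atoms with pairwise orthogonal supports.
\end{definition}

We need the following consequence of a theorem of Antol\'{\i}n and Minasyan \cite[Theorem 4.1]{am}. If $X$ is irreducible, $|X|\ge2$, and $H\le G_X$ has no non-abelian free subgroup, then $H$ is infinite cyclic, infinite dihedral, or conjugate in $G_X$ into $G_Y$ for some $Y\subsetneq X$.

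\begin{lemma}\label{lem:flat}
Let $H\le G$ have no non-abelian free subgroup. Then a finite index subgroup of $H$ is conjugate into a flat. If $H$ is cyclic or $G$ is torsion-free, then $H$ itself is conjugate into a flat.
\end{lemma}
\begin{proof}
We prove this for $H\le G_X$, with the conjugator and the flat inside $G_X$, by induction on $|X|$. The case $|X|\le1$ is clear. If $X$ is the union of two non-empty orthogonal sets, apply induction to the two projections of $H$.

Otherwise, by induction and the quoted theorem, we may assume that $H=\langle h\rangle$ with $h$ cyclically reduced and $\supp(h)=X$. (A finite index subgroup is needed only in the dihedral case.) Then $h$ is axial and has positive translation length in $T_v$ for $v\in X$. So $h=r^k$ with $k$ maximal, and applying $\rho_X$ we may take $r\in G_X$. As $h$ is not conjugate into a smaller full subgroup, neither is $r$. Hence $r$ is conjugate to $g^{\pm1}$ for some $g\in\A$ with support $X$. Applying $\rho_X$ again puts the conjugator in $G_X$.
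\end{proof}

\section{A cocycle on the completion}\label{sec:cocycle}
Fix $v\in V$ and consider the profinite space $\Omega=\wh G/\wh G_{\link(v)}$. It contains the edge set of $T_v$, and we keep the notation $[x]$ for its points. Let $M=R[[\Omega]]$ be the module of finitely additive $R$-valued measures on the clopen subsets of $\Omega$. Points are identified with Dirac measures. The \emph{carrier} $\car(\mu)$ of $\mu\in M$ is the smallest closed set such that $\mu$ vanishes on all clopen sets disjoint from it. The measures with carrier in a given closed set $Z$ form a closed submodule, which we identify with $R[[Z]]$.

The group $M\rtimes\wh G$ is pro-$\C$. It is the inverse limit of the groups $(\Z/m)[N\backslash\Omega]\rtimes\wh G/N$, where $N$ is open and normal and $m$ is a $\pi$-number. Send $y\in G_v$ to $([y]-[e],y)$, and send every element $z$ of another vertex group to $(0,z)$. This respects the relations of $G$, because $G_{\link(v)}$ fixes $[y]$ and $[e]$. We obtain a homomorphism $G\to M\rtimes\wh G$, which extends to $\wh G$. Its first coordinate is a continuous map $\delta\colon\wh G\to M$ with
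\[\delta(xy)=\delta(x)+x\delta(y).\]
The following properties are immediate from the definition and continuity.
\begin{itemize}
\item[(D1)] $\delta$ vanishes on $\wh G_{V\setminus\{v\}}$, and $\delta(y)=[y]-[e]$ for $y\in\wh G_v$.
\item[(D2)] If $b\in\wh G_Y$, then $\car\delta(b)\subseteq\wh G_Y[e]$.
\item[(D3)] If $h\in G$, then $\delta(h)$ is the alternating sum of the edges listed in Section~\ref{sec:gp} for a reduced word for $h$. Its carrier is the set of these edges.
\end{itemize}
By (D1), $\delta(x)$ depends only on $[x]$. So the \emph{interval}
\[I([x],[x'])=\car\bigl(\delta(x')-\delta(x)\bigr)\]
is well defined, and $I(w\omega,w\omega')=wI(\omega,\omega')$ for all $w\in\wh G$.

We call $h\in G$ \emph{$(X,Y)$-reduced} if $\FL(h)\cap X=\emptyset=\LL(h)\cap Y$. The next lemma says that such representatives of double cosets remain unique in the completion.

\begin{lemma}\label{lem:double}
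Let $h,h'\in G$ be $(X,Y)$-reduced, and suppose that $ahb=h'$ with $a\in\wh G_X$ and $b\in\wh G_Y$. Then $h=h'$ and $a\in\wh G_{\link(\supp(h))}$.
\end{lemma}
\begin{proof}
We use induction on the length of $h$. If $h=e$, then $h'\in G_X\cap G_Y$ by Lemma~\ref{lem:two}, so $h'=e$. Otherwise let $y\in G_v$ be the first syllable of a reduced word for $h$, and write $h=yh_1$. Since $v\notin X$, the cocycle at $v$ satisfies
\[\delta(h')=a\bigl(\delta(h)+h\delta(b)\bigr).\]

Neither $[e]$ nor $[y]$ lies in the carrier of $h\delta(b)$. This is clear if $v\notin Y$. If $v\in Y$, the contrary and (D2) would give $h\in\langle y\rangle\wh G_{\link(v)}\wh G_Y=\wh G_{\link(v)}\wh G_Y$. Then $h\in G_{\link(v)}$ by Lemma~\ref{lem:two}, which is false. Both points lie in $\car\delta(h)$, so $[a]$ and $[ay]$ lie in $\car\delta(h')$.

Fix a reduced word for $h'$. By (D3), $[a]=[p]$ for a prefix $p$ that ends just before or just after a $G_v$-syllable. Now $p\in\wh G_X\wh G_{\link(v)}$ and $\FL(p)\cap X=\emptyset$, so $p\in G_{\link(v)}$ by Lemma~\ref{lem:two}. Therefore $a\in\wh G_{\link(v)}$, and the first $G_v$-syllable of $h'$ can be shuffled to the front. Likewise $[y]=[ay]=[q]$ for some prefix $q$. As $q\in yG_{\link(v)}$, that first syllable is $y$.

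Writing $h'=yh_1'$, we get $ah_1b=h_1'$. Both $h_1$ and $h_1'$ are $(X\cap\link(v),Y)$-reduced, and $a\in\wh G_{X\cap\link(v)}$. The induction hypothesis finishes the proof.
\end{proof}

\section{Axes in the completion}\label{sec:axes}
We keep $v$ fixed. In this section $g$, $g'$ and $g_i$ denote elements of $\A$ whose supports contain $v$, and $S=\supp(g)$.

\begin{lemma}\label{lem:overlap}
Let $w\in\wh G$. If $w\Lambda_{g'}\cap\Lambda_g$ is infinite, then $\supp(g')=S$ and $w\in G_S\wh G_{\link(S)}$. If $w$ fixes $\Lambda_g$ pointwise, then $w\in\wh G_{\link(S)}$.
\end{lemma}
\begin{proof}
Every edge of $\Lambda_g$ is $[p]$, where $p$ is a power of $g$ times a prefix of $g$. Choose two points $[p_i]=w[p_i']$, $i=1,2$, of the intersection that are far apart on both lines. Then $a_i=p_i^{-1}wp_i'$ lies in $\wh G_{\link(v)}$, and $p_1^{-1}p_2$ is represented by a long subword of a power of $g^{\pm1}$.

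Remove from this subword, for as long as possible, any syllable from $\link(v)$ that can be shuffled to one of the ends. This gives $p_1^{-1}p_2=\alpha h\beta$, where $\alpha,\beta\in G_{S\cap\link(v)}$ and $h$ is $(\link(v),\link(v))$-reduced.

We claim that $\supp(h)=S$. Given $u\in S$, there is a walk of length at most $2|S|$ in the complement graph of $S$ that starts and ends at $v$ and visits $u$. Pick a syllable for each vertex of the walk, from successive copies of $g^{\pm1}$ in the subword. Consecutive chosen syllables cannot be shuffled past each other, and the first and last are never removed. So none of them is removed, which proves the claim.

In the same way $p_1'^{-1}p_2'=\alpha'h'\beta'$ with $\supp(h')=\supp(g')$. From $a_1p_1'^{-1}p_2'a_2^{-1}=p_1^{-1}p_2$ we obtain
\[(\alpha^{-1}a_1\alpha')\,h'\,(\beta'a_2^{-1}\beta^{-1})=h.\]
By Lemma~\ref{lem:double}, $h=h'$ and $z=\alpha^{-1}a_1\alpha'\in\wh G_{\link(S)}$. Thus $\supp(g')=S$ and $w=(p_1\alpha\alpha'^{-1}p_1'^{-1})z$, as required. For the last statement take $g'=g$, $p_i'=p_i$ and $\alpha'=\alpha$, which gives $w=z$.
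\end{proof}

Let $E_g$ be the stabiliser of $\Lambda_g$ in $G_S$. By Lemma~\ref{lem:overlap} it acts faithfully on the axis. Its translations form a cyclic subgroup of index at most two, which equals $\langle g\rangle$ because $g$ is not a proper power. Consequently
\[E_g=\{f\in G_S\mid fgf^{-1}=g^{\pm1}\},\]
and the centraliser of $g$ in $G_S$ is $\langle g\rangle$. In particular $E_g$ does not depend on $v$, and $g^R\cap G=\langle g\rangle$. The group $\ol E_g=g^RE_g$ preserves the closure $\ol\Lambda_g=g^R\Delta_g$ of $\Lambda_g$ in $\Omega$.

\begin{lemma}\label{lem:closure}
The map $R\times\Delta_g\to\ol\Lambda_g$, $(\xi,\omega)\mapsto g^\xi\omega$, is a homeomorphism. In particular $g^R\cong R$. If $\xi\in R\setminus\Z$, then $\car\delta(g^\xi)=\ol\Lambda_g$.
\end{lemma}
\begin{proof}
Suppose that $g^\xi\omega=\omega'$ with $\omega,\omega'\in\Delta_g$. Then $g^\xi\Lambda_g\cap\Lambda_g$ contains the $\langle g\rangle$-orbit of $\omega'$. By Lemma~\ref{lem:overlap}, $g^\xi=\rho_S(g^\xi)$ lies in $G_S$, hence in $\langle g\rangle$. It follows that $\omega=\omega'$ and $g^\xi=e$.

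So the compact sets $g^R\omega$, $\omega\in\Delta_g$, partition $\ol\Lambda_g$ into clopen subsets. For a positive integer $k$, the measure $\delta(g^k)=\sum_{i=0}^{k-1}g^i\delta(g)$ is carried by $\ol\Lambda_g$ and gives $g^R\omega$ the mass $\pm k$, with a sign depending only on $\omega$. Positive integers are dense in $R$, so $\delta(g^\xi)$ is carried by $\ol\Lambda_g$ and gives $g^R\omega$ the mass $\pm\xi$. Thus $g^\xi=e$ forces $\xi=0$, and the map is a continuous bijection of compact Hausdorff spaces.

The sets $g^{j+mR}\omega$, with $m$ a $\pi$-number and $0\le j<m$, form a base of the topology of $\ol\Lambda_g$. Write $\xi=m\eta+r$ with $0\le r<m$. By the same density argument, the $\delta(g^\xi)$-mass of such a set is $\pm(\eta+1)$ if $j<r$, and $\pm\eta$ otherwise. If $\xi\notin\Z$, then $\eta\notin\Z$, so this mass is never zero.
\end{proof}

\begin{proposition}\label{prop:rigid}
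\leavevmode
\begin{enumerate}
\item If $\ol\Lambda_g$ is covered by a finite set and finitely many translates $w_i\ol\Lambda_{g_i}$, where $w_i\in\wh G$, then it is equal to one of these translates.
\item If $w\ol\Lambda_{g'}=\ol\Lambda_g$ for some $w\in\wh G$, then $g'=g$ and $w\in\ol E_g\wh G_{\link(S)}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Call the sets $g^\xi\Lambda_g$ the \emph{leaves} of $\ol\Lambda_g$. By Lemma~\ref{lem:closure} they are indexed by the infinite group $R/\Z$. For prefixes $p,p'$ of $g$ we have
\[\delta(g^{\xi'}p')-\delta(g^\xi p)=g^\xi\delta(g^{\xi'-\xi})+g^{\xi'}\delta(p')-g^\xi\delta(p).\]
The last two terms have finite carriers inside $\ol\Lambda_g$, and $\ol\Lambda_g$ has no isolated points. Hence the interval between two points of $\ol\Lambda_g$ is finite if they lie on one leaf, and is all of $\ol\Lambda_g$ otherwise.

(1) Some $w_i\ol\Lambda_{g_i}$ contains points $\omega,\omega'$ from two different leaves of $\ol\Lambda_g$. Then $I(\omega,\omega')=\ol\Lambda_g$ is infinite, so it also equals $w_i\ol\Lambda_{g_i}$.

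(2) The element $w$ respects intervals and therefore leaves, so $g^{-\xi}w\Lambda_{g'}=\Lambda_g$ for some $\xi$. By Lemma~\ref{lem:overlap}, $\supp(g')=S$ and $g^{-\xi}w=fz$ with $f\in G_S$ and $z\in\wh G_{\link(S)}$. As $z$ fixes $\Lambda_{g'}$ pointwise, $f\Lambda_{g'}=\Lambda_g$. So $f$ conjugates the translations in $E_{g'}$ onto those in $E_g$, that is, $fg'f^{-1}=g^{\pm1}$. By the choice of $\A$ we have $g'=g$, and $f\in E_g$.
\end{proof}

\section{Normal forms in the completion}\label{sec:nft}
A \emph{letter} consists of a \emph{type} $K$ and a \emph{value} $k\in\ol K$. The type is either a vertex group $G_v$ or a group $E_g$ with $g\in\A$. We speak of a \emph{vertex letter} with support $\{v\}$, or of an \emph{axial letter} with support $\supp(g)$. A \emph{generalised word} is a finite sequence of letters, and its product is the product of the values. The following moves preserve the product:
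\begin{itemize}
\item[(M1)] delete a letter with value $e$;
\item[(M2)] merge two consecutive letters of the same type by multiplying their values;
\item[(M3)] interchange two consecutive letters with orthogonal supports;
\item[(M4)] insert a generalised word with product $e$, in which every value lies in its type (and not merely in the closure).
\end{itemize}
The \emph{complexity} of a generalised word is the pair formed by its number of axial letters and its number of vertex letters. Complexities are ordered lexicographically.

\begin{theorem}\label{thm:nft}
Let $U\subseteq V$. A generalised word with product in $\wh G_U$ can be transformed by moves into one, of no greater complexity, whose letters all have support in $U$.
\end{theorem}
\begin{proof}
We use induction on the complexity, for all $U$ at once. Let $W$ have values $k_1,\dots,k_n$, and put $p_i=k_1\cdots k_i$. Suppose that some $v\notin U$ lies in the support of a letter. It is enough to lower the complexity of $W$ by moves.

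We may assume that no value is trivial. We may also assume that no letter of type $E_g$ has its value $k$ in $E_g$. Indeed, we could insert after it the axial letter $k^{-1}$ followed by the syllables of $k$, then merge and delete. For the cocycle at $v$ we have
\begin{equation}\label{eq:sum}
0=\delta(p_n)=\sum_{i=1}^np_{i-1}\delta(k_i).
\end{equation}
Let $J$ be the set of indices of the axial letters whose support contains $v$. For $i\notin J$, the $i$-th term of \eqref{eq:sum} has finite carrier. For $i\in J$ we can write $k_i=g_i^{\xi_i}f_i$ with $f_i\in E_{g_i}$ and $\xi_i\notin\Z$. By Lemma~\ref{lem:closure}, the carrier of the $i$-th term then differs by a finite set from
\[L_i=p_{i-1}\ol\Lambda_{g_i}=p_i\ol\Lambda_{g_i}.\]

\emph{Case 1: $J\neq\emptyset$.} By \eqref{eq:sum}, each $L_i$ is covered by the others and a finite set. By Proposition~\ref{prop:rigid}(1), $L_i=L_j$ for some $i<j$ in $J$. Choose such a pair with $j-i$ minimal. The element $w=k_{i+1}\cdots k_{j-1}$ maps $\ol\Lambda_{g_j}$ onto $\ol\Lambda_{g_i}$. By Proposition~\ref{prop:rigid}(2), $g_i=g_j=g$ and $w=fz$, where $f\in\ol E_g$, $z\in\wh G_{\link(S)}$ and $S=\supp(g)$. Now
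\[p_i\delta(f)=p_i\delta(w)=\sum_{i<l<j}p_{l-1}\delta(k_l).\]
If $f\notin E_g$, the carrier of the left-hand side differs from $L_i$ by a finite set. Then Proposition~\ref{prop:rigid}(1) gives $L_i=L_l$ for some $i<l<j$, against minimality. So $f\in E_g$.

Insert after $k_i$ the axial letter $f$ followed by the syllables of $f^{-1}$. These syllables, together with $k_{i+1},\dots,k_{j-1}$, form a subword with product $z$ and fewer axial letters than $W$. By induction we can transform it into one with support in $\link(S)$, without increasing its number of axial letters. Move $k_j$ across it and merge $k_i$, $f$ and $k_j$. The result has fewer axial letters than $W$.

\emph{Case 2: $J=\emptyset$.} List the points $[p_{i-1}],[p_i]$ for the letters of type $G_v$, in order, as $\omega_1,\dots,\omega_{2r}$. By \eqref{eq:sum} their alternating sum vanishes. So $\omega_s=\omega_t$ for some $s<t$, and we take $t-s$ minimal. As $\delta$ agrees on the two corresponding prefixes, the terms of \eqref{eq:sum} between these prefixes add up to zero. If $t>s+1$, then $\omega_{s+1}$ occurs in this partial sum, and by minimality nothing cancels it. Hence $t=s+1$.

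The two points do not come from the same letter, since $\wh G_v\cap\wh G_{\link(v)}$ is trivial. So there are two letters of type $G_v$ such that the subword between them has product in $\wh G_{\link(v)}$. By induction, transform this subword into one with support in $\link(v)$ and no greater complexity. Then move one of the two letters across it and merge them. This lowers the complexity.
\end{proof}

\begin{corollary}\label{cor:blocks}
Let $K_1,\dots,K_m$ be atoms and $c_0,\dots,c_m\in G$. Fix a solution of
\begin{equation}\label{eq:main}
c_0y_1c_1\cdots y_mc_m=e,\qquad y_i\in\ol K_i.
\end{equation}
Then $\{1,\dots,m\}$ can be partitioned into blocks, with the following properties. On each block $\{i_1<\dots<i_r\}$ the atom is a constant $K$, and the block carries one equation, of the form
\begin{align*}
d_0y_{i_1}d_1\cdots y_{i_r}d_r&=e\quad\text{with }d_j\in K,&&\text{if $K$ is a vertex group},\\
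y_{i_1}^{\pm1}\cdots y_{i_r}^{\pm1}&=d\quad\text{with }d\in K,&&\text{otherwise}.
\end{align*}
The fixed solution satisfies these equations, and every solution of these equations in $\prod_i\ol K_i$ solves \eqref{eq:main}.
\end{corollary}
\begin{proof}
Form a generalised word from the fixed solution and the syllables of the $c_i$, giving $y_i$ the type $E_g$ if $K_i=\langle g\rangle$ with $g\in\A$. By Theorem~\ref{thm:nft} with $U=\emptyset$, moves take it to the empty word.

Label the letter $y_i$ by the unknown $y_i$, and label all other letters, including those inserted later, by their values. When two letters are merged, concatenate their labels. When a letter is deleted, record the equation saying that its label equals $e$. Each unknown ends up in exactly one equation. Letters of the same type are never interchanged, so the unknowns appear there in increasing order. For any other solution of the recorded equations the same sequence of moves is legitimate, so it solves \eqref{eq:main}.

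Equations without unknowns can be discarded. In an equation of type $E_g$, the unknowns range over $g^R$, and each constant centralises or inverts $g^R$. Moving the constants to the right gives the second form, with $d\in g^R\cap G=\langle g\rangle$.
\end{proof}

\section{Separating products in the profinite topology}\label{sec:profinite}
In this section $\C$ is the class of all finite groups.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Finitely many elements lie in a full subgroup over a finite subgraph, and this subgroup is a retract. So we may assume that $\Gamma$ is finite. The vertex groups are residually finite, because $\X$ contains the trivial group.

By Lemma~\ref{lem:flat} and the remarks on \eqref{eq:multi}, it suffices to prove the following. Let each $H_i\in\X$ lie in a flat $\prod_jK_{ij}$. If the equation
\begin{equation}\label{eq:H}
c_0h_1c_1\cdots h_nc_n=e
\end{equation}
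has a solution with $h_i\in\ol H_i$, then it has one with $h_i\in H_i$.

Write $h_i=\prod_jy_{ij}$ with $y_{ij}\in\ol K_{ij}$, and apply Corollary~\ref{cor:blocks}. The atoms of a flat are distinct, so each block contains at most one $y_{ij}$ for a given $i$. Let $P$ be the direct product, over the blocks, of their atoms. It is a finite product of copies of vertex groups and of $\Z$. By Lemma~\ref{lem:closure}, $\wh P$ is the product of the closures of these atoms.

Let $\varphi_i\colon\prod_jK_{ij}\to P$ place $y_{ij}$ in the coordinate of its block, inverted if it appears inverted in the equation of that block. Only cyclic coordinates are inverted, so $\varphi_i$ is an injective homomorphism, and it extends continuously to the closures. The equations of the blocks together form a single equation
\[d_0\varphi_1(h_1)d_1\cdots\varphi_n(h_n)d_n=e,\qquad d_i\in P.\]
It holds in $\wh P$ for the given $h_i\in\ol H_i$. Since $P$ has $\Pp_n(\X)$ and $\varphi_i(H_i)\in\X$, it also holds for some $h_i\in H_i$. By Corollary~\ref{cor:blocks}, these elements solve \eqref{eq:H}.
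\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:D}(1)]
In $\Z^k$ a product of subgroups is a subgroup, and so is separable. Apply Theorem~\ref{thm:B} and Lemma~\ref{lem:basic}.
\end{proof}

Lennox and Wilson \cite{lw} proved that the product of any two subgroups of a virtually polycyclic group is separable. This is what distinguishes the case $n\le2$.

\begin{lemma}\label{lem:direct}
Let $\X$ be as in Theorem~\ref{thm:A} and let $n\le2$. If $G_1$ and $G_2$ have $\Pp_n(\X)$, then so does $G_1\times G_2$.
\end{lemma}
\begin{proof}
Let $H,K\le G_1\times G_2$ belong to $\X$, with $K$ trivial if $n=1$. Let $H^*=H_1\times H_2$ and $K^*=K_1\times K_2$ be the products of their projections. If $H_i'\le H_i$ and $K_i'\le K_i$, then $H_1'K_1'\times H_2'K_2'$ is separable. Taking finite unions of translates, we see that $H'K'$ is separable for all finite index subgroups $H'\le H^*$ and $K'\le K^*$.

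Given $g\notin HK$, we look for such $H'\ge H$ and $K'\ge K$ with $g\notin H'K'$. We may assume that $g=h_0k_0^{-1}$ with $(h_0,k_0)\in Q=H^*\times K^*$. The fibres of the map $(h,k)\mapsto hk^{-1}$ on $Q$ are the left cosets of $D=\{(l,l)\mid l\in H^*\cap K^*\}$. Therefore $(h_0,k_0)\notin(H\times K)D$.

As $Q$ is virtually polycyclic, there are finite index normal subgroups $M\unlhd H^*$ and $N\unlhd K^*$ with $(h_0,k_0)\notin(MH\times NK)D$. Take $H'=MH$ and $K'=NK$.
\end{proof}

Theorem~\ref{thm:A}(1) follows from Lemma~\ref{lem:direct} and Theorem~\ref{thm:B}.

\section{Separating products in the pro-$\C$ and pro-$p$ topologies}\label{sec:prop}
We first justify the claims about $\Lp_n(\C)$ made in the introduction.

\begin{lemma}\label{lem:L}
Let $G$ be residually $\C$.
\begin{enumerate}
\item If $G$ has $\Lp_n(\C)$, then the closure of $\langle g_1\rangle\cdots\langle g_n\rangle$ in $G$ consists of those elements of $G$ that equal $g_1^{x_1}\cdots g_n^{x_n}$ for some $x_i\in\Z_{(\pi)}$.
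\item $G$ has $\Lp_1(\C)$ if and only if, for every $g$, the closure of $\langle g\rangle$ in $G$ is
\[\{h\in G\mid h^m\in\langle g\rangle\text{ for some $m\ge1$ with no prime factor in $\pi$}\}.\]
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from Lemma~\ref{lem:linear}. The set in (2) is $G\cap g^{\Z_{(\pi)}}$, so (1) gives one implication.

For the converse, let $g^\xi=h\in G$. If $g$ has finite order, a congruence modulo this order is the required system. Suppose that $g$ has infinite order. For a $\pi$-number $d$, the hypothesis applied to $g^d$ shows that $g^j\in g^{dR}$ only if $d$ divides the integer $j$. Hence $g^\eta=e$ implies $\eta\in dR$ for all such $d$, that is, $\eta=0$. We have $h^m=g^a$ for some integers $m\ge1$ and $a$. So $\xi$ is the unique solution of $mx=a$.
\end{proof}

For the class of all finite groups, the lemma says that $\Lp_1(\C)$ is CSS and that $\Lp_n(\C)$ makes products of $n$ cyclic subgroups separable. For finite $p$-groups, it shows that $\Lp_1(\C)$ implies $p$-CSS. Conversely, in a group from $\mathfrak U_{ps}$ the set in (2) is a $p$-isolated cyclic subgroup, so there $p$-CSS implies $\Lp_1(\C)$. Note also that $\Z$, and every residually $\C$ torsion group, has $\Lp_n(\C)$ for all $n$.

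\begin{proof}[Proof of Theorem~\ref{thm:C}]
As before, we may pass to a retract and assume that $\Gamma$ is finite. Let $\xi\in R^n$ solve \eqref{eq:exp}. By Lemma~\ref{lem:flat}, each $g_i$ is conjugate to an element $\prod_jk_{ij}$ of a flat $\prod_jK_{ij}$. So \eqref{eq:exp} takes the form \eqref{eq:main} with $y_{ij}=k_{ij}^{x_i}$. Apply Corollary~\ref{cor:blocks} to the solution given by $\xi$.

In each block, every $x_i$ occurs at most once, and they occur in increasing order. If the atom of the block is a vertex group, we collect the constants by conjugation and obtain an equation of the form \eqref{eq:exp} over that group. By hypothesis, it is implied by a linear system that $\xi$ satisfies. For any other block the equation is itself linear in the $x_i$, by Lemma~\ref{lem:closure}. The union of these systems is satisfied by $\xi$ and implies \eqref{eq:exp}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:D}(2)]
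Flats in a raag are abelian, so by Lemma~\ref{lem:flat} every maximal abelian subgroup is conjugate to a flat. Membership of a given element in the closure of a product of such subgroups is therefore an equation \eqref{eq:main}, in which all atoms are infinite cyclic. If it has a solution, Corollary~\ref{cor:blocks} provides equations $\pm x_{i_1}\pm\dots\pm x_{i_r}=c$, with $c\in\Z$, that imply it. They involve disjoint sets of unknowns, so they have a common solution in integers.
\end{proof}

\subsection{Direct products of $p$-CSS groups}
The groups below are variants of P.~Hall's centre-by-metabelian groups \cite{phall}.

\begin{proof}[Proof of Theorem~\ref{thm:E}]
Fix $\alpha\in\Z_p\setminus\Q$. For a prime $q\ne p$, consider the countable additive group
\[Z_q=\Z_p\cap\bigl(\Z[1/pq]+\Z[1/pq]\,\alpha\bigr).\]
It is $q$-divisible, and it satisfies $Z_q\cap\Q=\Z[1/q]$ and $Z_q\cap p^k\Z_p=p^kZ_q$. Subtracting integers from an enumeration of $Z_q$, we find generators $z_0=1,z_1,z_2,\dots$ with $z_k\in p^k\Z_p$. Define $\phi\colon\Z\to Z_q$ by $\phi(d)=z_k$ if $d\equiv p^k\pmod{p^{k+2}}$, and $\phi(d)=0$ if there is no such $k$.

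Let $N$ be the set $\bigl(\bigoplus_{i\in\Z}\Z\bigr)\times Z_q$ with the group law
\[(f,z)(f',z')=\Bigl(f+f',\;z+z'+\sum_{i,j}f_if'_j\,\phi(j-i)\Bigr).\]
Put $H_q=N\rtimes\langle t\rangle$, where $t$ shifts the indices. This is a central extension of $\Z\wr\Z$ by $Z_q$, so it is torsion-free. The commutator of the basis elements with indices $0$ and $p^k$ is $\phi(p^k)-\phi(-p^k)=z_k$. Hence $H_q$ is $2$-generated.

Modulo $p^m$, the function $\phi$ has period $p^{m+1}$. So we obtain a finite $p$-quotient of $H_q$ by reducing $f$ and $z$ modulo $p^m$, and the indices and the exponent of $t$ modulo $p^{m+1}$. These quotients separate points. Thus the trivial subgroup is closed in the pro-$p$ topology.

No non-trivial cyclic subgroup of $Z_q$ is $p$-isolated, by $q$-divisibility. Let $g\in H_q\setminus Z_q$. Then $g$ lies in an open subgroup that has a homomorphism to $\Z$ not killing $g$. If $g\notin N$, use the exponent of $t$. If $g\in N$, take $N\langle t^{p^m}\rangle$ for large $m$, and sum the $f_i$ over a suitable residue class modulo $p^m$. It follows that $g^\xi\in H_q$ forces $\xi\in\Q\cap\Z_p$. So every element of the closure of $\langle g\rangle$ has a power of exponent prime to $p$ in $\langle g\rangle$. Therefore $H_q$ is $p$-CSS.

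Now take distinct primes $q,r\ne p$, and let $C=\langle(1,1)\rangle\le Z_q\times Z_r\le H_q\times H_r$. The quotient by $Z_q\times Z_r$ is torsion-free, and $\Z[1/q]\cap\Z[1/r]=\Z$. So $C$ is $p$-isolated in $H_q\times H_r$. However, $(\alpha,\alpha)\notin C$ lies in $C+p^k(Z_q\times Z_r)$ for every $k$. Hence $C$ is not closed in the pro-$p$ topology.
\end{proof}

\section{Examples of non-separable products}\label{sec:examples}
We return to the profinite topology. The two propositions of this section, together with Lemma~\ref{lem:basic}, prove Theorem~\ref{thm:A}(2).

\subsection{Three abelian subgroups}
Let $\OO=\Z[\sqrt2]$ and $\varepsilon=3+2\sqrt2$. Let $B=\OO\rtimes\langle t\rangle$, where $t$ acts as multiplication by $\varepsilon$. Then $B$ is polycyclic and $\wh B=\wh\OO\rtimes\wh\Z$. The next lemma is an elementary relative of known cases of Skolem's conjecture, compare \cite{bbl}.

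\begin{lemma}\label{lem:indep}
If $\eta_1,\dots,\eta_r\in\wh\Z$ are pairwise incongruent modulo $\Z$, then $\varepsilon^{\eta_1},\dots,\varepsilon^{\eta_r}\in\wh\OO$ are linearly independent over $\OO$.
\end{lemma}
\begin{proof}
Suppose that $\sum_j\alpha_j\varepsilon^{\eta_j}=0$, where we may assume that all $\alpha_j\neq0$. Let $m=l!$. The residues of the $\eta_j$ modulo $m$ leave a cyclic gap of length at least $m/r$. So there are integers $c$ and $a_j\in[0,m-m/r]$ with $a_j\equiv\eta_j+c\pmod m$. Then $\sigma=\sum_j\alpha_j\varepsilon^{a_j}$ is divisible by $\varepsilon^m-1$ in $\OO$.

The norm of $\sigma$ is $O(\varepsilon^{m-m/r})$, because its Galois conjugate is bounded. The norm of $\varepsilon^m-1$ has absolute value $\varepsilon^m+\varepsilon^{-m}-2$. Hence $\sigma=0$ for large $l$. This forces $r\ge2$, and the two largest exponents $a_j$ to differ by a bounded amount. So for some $i\ne j$ and some integer $d$ we have $\eta_i-\eta_j\equiv d\pmod{l!}$ for infinitely many $l$. Thus $\eta_i-\eta_j=d$, a contradiction.
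\end{proof}

\begin{proposition}\label{prop:sol}
Every product of three subgroups of $B$ is separable. In $B\times\Z$ there is a non-separable product of two cyclic subgroups and a copy of $\Z^2$.
\end{proposition}
\begin{proof}
A non-cyclic subgroup of $B$ contains $m\OO$ for some $m\ge1$, since no $\varepsilon^k$ with $k\neq0$ preserves a subgroup of $\OO$ of rank one. A product with such a factor is the preimage of a product of subgroups in the virtually cyclic group $B/m\OO$. It is therefore separable.

For three cyclic subgroups, let $\xi\in\wh\Z^3$ solve $c_0g_1^{x_1}c_1g_2^{x_2}c_2g_3^{x_3}c_3=e$. We need an integer solution. Pass to an overgroup $m^{-1}\OO\rtimes\langle t\rangle\cong B$ and absorb conjugators into the constants. In this way we may assume that each $g_i$ either lies in $\OO$ or equals $t^{k_i}$ with $k_i\ne0$. Treat every factor with $\xi_i\in\Z$ as a constant, and let $s$ be the number of remaining factors $t^{k_ix_i}$. For these we have $k_i\xi_i\notin\Z$, as $\wh\Z/\Z$ is torsion-free.

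The $t$-component of the equation says that $\sum k_ix_i$ is a given integer, so $s\neq1$. If $s=0$, the $\OO$-component is linear. Otherwise, permute the factors cyclically so that two powers of $t$ come first. Given the $t$-component, the $\OO$-component then reads
\begin{align*}
\alpha_0+\alpha_1\varepsilon^{k_1x_1}+\beta x_3&=0&&\text{if }s=2,\\
\alpha_0+\alpha_1\varepsilon^{k_1x_1}+\alpha_2\varepsilon^{k_1x_1+k_2x_2}&=0&&\text{if }s=3,
\end{align*}
with constant coefficients in $\OO$.

If $s=3$, Lemma~\ref{lem:indep} shows that all $\alpha_j$ vanish. If $s=2$, it shows that $\alpha_1=0$. This is immediate when $\beta=0$. When $\beta\ne0$, multiply by the Galois conjugate of $\beta$ and subtract the conjugate equation. This eliminates $\xi_3$ and leaves a relation among $1$, $\varepsilon^{k_1\xi_1}$ and $\varepsilon^{-k_1\xi_1}$. In all cases the equation has become a linear system, and Lemma~\ref{lem:linear} gives an integer solution.

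For the second statement, define $\ell(a+b\sqrt2)=a$, and let $u\in B$ be the element $1\in\OO$. Put $H=\{(w,\ell(w))\mid w\in\OO\}\cong\Z^2$, and consider
\[X=\langle(t,1)\rangle\,(u,0)\,\langle(t,0)\rangle\,H\subseteq B\times\Z.\]
The identity lies in $X$ if and only if $\ell(\varepsilon^x)=x$ for some $x\in\Z$. It lies in $\ol X$ if and only if this holds for some $x\in\wh\Z$. There is no integer solution, since $\ell(\varepsilon^x)=(\varepsilon^x+\varepsilon^{-x})/2>|x|$.

A profinite solution is found in the same way as Lenstra's fixed points of the Fibonacci sequence \cite{lenstra}. Put $d_2=1$ and $d_p=p^2-1$ for odd primes $p$. All prime factors of $d_p$ are smaller than $p$, and $\varepsilon^{d_pp^{k-1}}\equiv1\pmod{p^k}$ for $k\ge1$. Hence, for $\xi=(\xi_p)\in\prod_p\Z_p$, the residue of $\ell(\varepsilon^\xi)$ modulo $p^k$ depends only on the $\xi_q$ with $q<p$ and on $\xi_p$ modulo $p^{k-1}$. So the components $\xi_2,\xi_3,\xi_5,\dots$ can be chosen successively, each as the fixed point of a contraction of $\Z_p$.
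\end{proof}

\begin{remark}
The graph product $B\times(\Z/2\ast\Z/2)$ contains $B\times\Z$, whereas $B\times\Z/2$ has separable triple products. So in Theorem~\ref{thm:B} it is not enough to test the full subgroups over complete subgraphs.
\end{remark}

\subsection{Four cyclic subgroups}
Let $F$ be the free group on $a,b$. For $L\le F$, put
\[A(L)=\langle F,s\mid sl=ls\text{ for }l\in L\rangle\cong\Phi(F/L)\rtimes F,\]
where $\Phi(Y)$ is the free group on a set $Y$, and $s$ corresponds to the coset $L$.

\begin{lemma}\label{lem:AL}
If $L$ is finitely generated, then $A(L)$ virtually embeds in a finitely generated raag.
\end{lemma}
\begin{proof}
By M.~Hall's theorem \cite{mhall}, $L$ is a free factor of a finite index subgroup $F'\le F$. Let $N$ be the normal core of $F'$, and let $f_1L,\dots,f_rL$ represent the $N$-orbits on $F/L$. Embed $N$ diagonally in $P=\prod_if_iF'f_i^{-1}$. Let $P_i\le P$ be obtained by replacing the $i$-th factor with $f_iLf_i^{-1}$.

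For suitable bases of the factors, $P$ is a raag and all $P_i$ are full subgroups. Moreover, $N\cap P_i$ is the stabiliser of $f_iL$ in $N$. So $F/L$ embeds $N$-equivariantly in $\bigsqcup_iP/P_i$. Hence $\Phi(F/L)\rtimes N$ embeds in $\Phi(\bigsqcup_iP/P_i)\rtimes P$. The latter is the raag obtained from $P$ by adding, for each $i$, a generator that commutes with $P_i$.
\end{proof}

\begin{proposition}\label{prop:four}
There are $3$-generated groups $A_0$ and $A_1$ in which every finite product of virtually polycyclic subgroups is separable, while $A_0\times A_1$ contains a non-separable product of four cyclic subgroups.
\end{proposition}
\begin{proof}
A \emph{test} consists of an element $g$ and finitely many finite subsets $Y_1,\dots,Y_n$ of the free group on $a,b,s$. A quotient of this free group \emph{passes} the test if the image of $g$ is not in the image of $\langle Y_1\rangle\cdots\langle Y_n\rangle$. Enumerate all tests.

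We define odd integers $1=x_1<x_2<\cdots$ recursively. Given $x_1,\dots,x_k$, put
\[L_k=\langle a^{x_j}b^{x_j}\mid j\le k,\ j\equiv k\bmod2\rangle.\]
Among the first $k$ tests, consider those passed by some finite quotient of $A(L_k)$, and choose one finite quotient $Q_k$ that passes them all. Set
\[x_{k+1}=x_k+(k+1)!\,|Q_1|\cdots|Q_k|.\]
For $i\in\{0,1\}$, let $D_i=\{x_k\mid k\equiv i\bmod2\}$, $M_i=\langle a^db^d\mid d\in D_i\rangle$ and $A_i=A(M_i)$. Then $A_i$ is the direct limit of the groups $A(L_k)$ with $k\equiv i$. For $j\ge k$ we have $x_j\equiv x_k\pmod{|Q_k|}$, so $Q_k$ is a quotient of $A_i$ whenever $k\equiv i$.

Let $H_1,\dots,H_n\le A_i$ be virtually polycyclic and let $g\notin H_1\cdots H_n$. Lifting $g$ and generators of the $H_j$ gives a test. The $H_j$ are finitely presented, so for all large $k\equiv i$ the lifted generators generate copies of them in $A(L_k)$. The lift of $g$ is not in the product of these copies. By Lemma~\ref{lem:AL} and Theorem~\ref{thm:B}, applied as for Corollary~\ref{cor:D}(1), some finite quotient of $A(L_k)$ passes the test. Hence $Q_k$ passes it for large $k\equiv i$, and $H_1\cdots H_n$ is separable in $A_i$.

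Now let $a,b,s$ denote the diagonal elements of $A_0\times A_1$, and put
\[X=a\langle a^2\rangle\,\langle b\rangle\,s\,\langle b\rangle\,\langle a\rangle.\]
The sequence $(x_k)$ converges to some $\xi\in\wh\Z$, and $a^\xi b^\xi$ commutes with $s$ in both $\wh A_0$ and $\wh A_1$. So $s=a^\xi b^\xi sb^{-\xi}a^{-\xi}\in\ol X$.

Suppose that $s\in X$. Comparing components in $\Phi(F/M_i)$, we find integers $x,y$, with $x$ odd, such that $a^xb^y\in M_0\cap M_1$. Fix $i$, and glue two copies of $\Z$ along $D_i\cup\{0\}$. Let $F$ act on the right as follows: $a$ adds $1$ on the first copy, $b$ subtracts $1$ on the second, and each fixes all remaining points. Then $M_i$ fixes $0$, whereas $a^xb^y$ moves $0$ unless $x\in D_i\cup\{0\}$. Therefore $x\in D_0\cap D_1=\emptyset$, a contradiction. Thus $X$ is not separable.
\end{proof}

We have not been able to decide the remaining case. By Theorem~\ref{thm:B}, the answer is the same for graph products as for direct products.

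\begin{question}\label{q:three}
Is the separability of all products of three cyclic subgroups preserved under direct products?
\end{question}

\end{document}
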